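\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\e}{e}

\begin{document}

\title[Greedy independent sets and matchings]{Greedy independent sets and matchings in hypercubes and lattices of high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic jamming densities of the two basic models of random sequential adsorption on the hypercube and on the nearest-neighbor lattice $\Z^d$, as the dimension tends to infinity. If $\Delta$ is the degree, then the random greedy independent set has expected density $(\log\Delta+o(1))/\Delta$, and the random greedy matching misses an expected proportion $(1+o(1))/\Delta$ of the vertices. These are the values for regular trees, although our graphs are bipartite and full of $4$-cycles.

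The same formulas hold for all vertex-transitive graphs of growing degree that have bounded codegrees and no dense subgraphs. The proof closes the kinetic equation by an entropy inequality, which is applied on a sequence of time scales until the remaining graph has bounded degree. We end with two questions.
\end{abstract}

\maketitle
\tableofcontents

\noindent\textbf{Notation and conventions.}
Apart from $\Z^d$, graphs are finite and simple. If $S$ is a set of vertices of $G=(V,E)$, then $G[S]$ is the induced subgraph and $\e(S)$ is its number of edges. The closed neighborhood of $v$ is $N[v]$. A sum over $(v,w)$ runs over ordered pairs of adjacent vertices. The $d$-th Cartesian power of $H$ is $H^{\square d}$, and $Q_d=K_2^{\square d}$ is the hypercube.

Logarithms are natural. The letter $C$ stands for constants that depend only on the parameter $\kappa$ of Definition~\ref{sparse}; the constants $C_t$ may also depend on $t$. Both may change from line to line.

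\section{Jamming constants and sparse graphs}

In random sequential adsorption, particles arrive in random order, and each one stays for good if there is room for it. The final density is known exactly on paths, by Flory~\cite{Fl}, and on regular trees, but not on the lattices of dimension at least two; see the survey of Evans~\cite{Ev}. We find its asymptotics in high dimension, both for monomers with nearest-neighbor exclusion and for dimers.

\begin{Def}
Inspect the vertices of $G$ in uniformly random order, and accept each vertex that has no accepted neighbor. The expected proportion of accepted vertices is $\theta(G)$.

Inspect the edges in uniformly random order, and accept each edge that meets no accepted edge. The expected proportion of vertices left uncovered is $\eta(G)$.

As usual, $\theta(\Z^d)$ and $\eta(\Z^d)$ are the limits of these quantities along the tori $\Z_m^d$ as $m\to\infty$; cf.\ \cite{KMMS,PS}.
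\end{Def}

\begin{Def}\label{sparse}
Let $\delta=10^{-5}$ and $\kappa\ge2$. A graph is \emph{$\kappa$-sparse} if
\begin{itemize}
\item[(S1)] any two distinct vertices have at most $\kappa$ common neighbors, and
\item[(S2)] $\e(S)\le\kappa|S|^{1+\delta}$ for every set $S$ of vertices.
\end{itemize}
\end{Def}

\begin{Ex}\label{powers}
If all degrees of $H$ are at most $k$, where $k\ge1$, then $H^{\square d}$ is $(k/\delta)$-sparse for every $d$.
\end{Ex}

\begin{proof}
Two vertices have at most $\max(2,k)$ common neighbors. Let $x$ be a uniform random point of $S$, and let $j_i\le k$ be its number of neighbors in $S$ in direction $i$. The conditional entropy of $x_i$, given the other coordinates, is at least $\Prb(j_i\ge1)\log2\ge\E j_i\,(\log2)/k$. These conditional entropies add up to at most $\log|S|$. Hence $2\e(S)\le k|S|\log_2|S|$, and (S2) follows from $\log|S|\le|S|^\delta/\delta$.
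\end{proof}

Subgraphs of $\kappa$-sparse graphs are $\kappa$-sparse. This adds, for instance, the middle levels graphs and the graphs of permutohedra, both of which embed in hypercubes.

\begin{Th}\label{main}
Fix $\kappa$. Let $(G_n)$ be a sequence of $\kappa$-sparse vertex-transitive graphs with degrees $\Delta_n\to\infty$. Then
\[
\text{\rm(a)}\quad\theta(G_n)=\frac{\log\Delta_n+o(1)}{\Delta_n},
\qquad\qquad
\text{\rm(b)}\quad\eta(G_n)=\frac{1+o(1)}{\Delta_n}.
\]
\end{Th}

\begin{Cor}\label{lattice}
As $d\to\infty$, we have
\begin{align*}
\theta(Q_d)&=\frac{\log d+o(1)}d,&\eta(Q_d)&=\frac{1+o(1)}d,\\
\theta(\Z^d)&=\frac{\log(2d)+o(1)}{2d},&\eta(\Z^d)&=\frac{1+o(1)}{2d}.
\end{align*}
\end{Cor}

\begin{proof}
Use Example~\ref{powers}. For $\Z^d$, apply the theorem to tori so large that their two constants are within $d^{-2}$ of the limits.
\end{proof}

For $\Delta$-regular graphs with $\Delta\ge3$ fixed and girth tending to infinity, the work of Lauer and Wormald~\cite{LW} and of Gamarnik and Goldberg~\cite{GG} gives the tree values
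\[
\theta\to\tfrac12\bigl(1-(\Delta-1)^{-2/(\Delta-2)}\bigr),\qquad
\eta\to(\Delta-1)^{-\Delta/(\Delta-2)}.
\]
For large $\Delta$, these agree with Theorem~\ref{main}. Krivelevich, M\'esz\'aros, Michaeli and Shikhelman~\cite{KMMS} compute $\theta$ for many other locally tree-like sequences. The equations of Penrose and Sudbury~\cite{PS} are valid in the presence of cycles too, but, as is remarked in \cite{KMMS}, they appear to be impractical there. Numerical values of $\theta(\Z^d)$ for $d\le6$ are listed in~\cite{BHM}.

Shearer's argument~\cite{Sh} yields $\theta(G)\ge(\log\Delta-1)/\Delta$ for triangle-free $G$. The difficulty lies in the upper bounds. We know of no earlier proof even of $\theta(Q_d)=O((\log d)/d)$ or $\eta(Q_d)=O(1/d)$, or of their analogs for $\Z^d$.

The reason is an instability. In a bipartite graph, the mean-field equations for the densities of available vertices on the two sides are essentially $x'=y'=-\Delta xy$. Thus $x-y$ stays constant while $x+y$ decays, and a relative error can grow by a factor of order $\Delta$. Compare the square root barrier in the analysis of greedy matching by Bennett and Bohman~\cite{BB}, and Keevash's example~\cite[Section 2.2]{Ke} of nearly regular hypergraphs of large girth for which the tree prediction fails.

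\begin{Rem}
Condition (S1) cannot be omitted. Replace each vertex of $Q_d$ by two nonadjacent twins. Then (S2) survives, the degree doubles, and $\theta$ does not change.
\end{Rem}

We shall not track degrees at individual vertices. Instead, we show that adjacent vertices are available almost independently, because they share little information. The method for bounding shared information is due to Cs\'oka, Harangi and Vir\'ag~\cite{CHV}; Section~\ref{entropy} adapts it to our process. In Section~\ref{meanfield} we iterate the resulting inequality over time scales. Section~\ref{last} treats the end of the process.

\section{The adsorption process}

From now on, $G$ is $\kappa$-sparse and vertex-transitive, of degree $\Delta$. We treat the two models together, using a parameter $\sigma\in\{0,1\}$.

\subsection{Particles and clocks}
If $\sigma=1$, the \emph{particles} are the vertices, and the \emph{shadow} of a particle $u$ is $R(u)=N[u]$. If $\sigma=0$, the particles are the edges, and $R(u)$ consists of the two ends of $u$. By (S1),
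\begin{equation}\label{shadow}
\begin{gathered}
\text{two distinct vertices lie together in at most $\kappa+2$ shadows, and}\\
\text{a vertex outside a shadow has at most $\kappa$ neighbors in it.}
\end{gathered}
\end{equation}

Each particle has an independent Poisson clock of rate 1. Let $\omega$ be the set of all rings, and let $\F_t$ be generated by the rings up to time $t$. We write $\E_t$ for the operator that integrates out the rings after time $t$.

The set $A_t$ of \emph{available} vertices starts from $A_0=V$. A particle is \emph{free} if its one or two vertices are available. When a free particle rings, it is accepted and its shadow is removed from $A_t$. Other rings have no effect. The accepted particles form the random greedy independent set or matching, respectively.

Put $m_t(u)=|R(u)\cap A_t|$ if $u$ is free at time $t$, and $m_t(u)=0$ otherwise. For $v\in A_t$, let $d_t(v)$ be $\sigma$ plus the degree of $v$ in $G[A_t]$; otherwise let $d_t(v)=0$. This is the rate at which $v$ is removed, and it is nonincreasing in $t$. In particular,
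\begin{equation}\label{hazard}
\E_s\int_s^\infty d_r(v)\dd r\le1_{A_s}(v).
\end{equation}
More generally, let $\lambda_t(S)$ be the number of free particles whose shadow meets $S\subseteq V$. The event $S\subseteq A_t$ is destroyed at rate $\lambda_t(S)$, so
\begin{equation}\label{mart}
1_{\{S\subseteq A_t\}}\exp\int_0^t\lambda_r(S)\dd r\quad\text{is a martingale.}
\end{equation}
For $S=\{v\}$, this gives
\begin{equation}\label{tail}
\Prb(d_t(v)\ge m)\le e^{-m(t-s)}\,\Prb(v\in A_s)\qquad(s\le t,\ m\ge1).
\end{equation}

The next lemma is a variant of a theorem of Censor-Hillel, Haramaty and Karnin~\cite{CHK}, which concerns the final independent set.

\begin{Lemma}\label{influence}
Run the process from the initial sets $B\subseteq A$, with the same clocks. Then $\E|A_t\triangle B_t|\le|A\setminus B|$ for all $t$.
\end{Lemma}

\begin{proof}
We use induction on $|A|$. By the triangle inequality, we may assume that $B=A\setminus\{x\}$.

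Let $\sigma=0$. An edge that is free in only one of the two runs has the form $xy$. Accepting it moves the discrepancy from $x$ to $y$. So the two sets always differ in exactly one vertex.

Let $\sigma=1$, and let $x$ have $k$ neighbors in $A$. If no vertex of $A$ rings by time $t$, the distance is 1. Otherwise, condition on the time of the first ring; its location is uniform in $A$. If it is $x$, the two sets become nested sets at distance $k$. If it is a neighbor of $x$, they become equal. In the other cases they remain at distance 1. In all cases both new sets are smaller than $A$. By induction, the expected distance at time $t$ is at most $(k+(|A|-k-1))/|A|\le1$.
\end{proof}

\subsection{Stable fields}

\begin{Def}
A \emph{field at time $t$} is a family $f=(f_v)_{v\in V}$ of $\F_t$-measurable functions of $\omega$ that commutes with the automorphisms of $G$ and satisfies $0\le f_v\le1_{A_t}(v)$. It is \emph{$\Lambda$-stable} if adding a ring of any particle $u$ at any time $r$ has the bounded effect
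\[
\E_r\sum_v|f_v(\omega+(u,r))-f_v(\omega)|\le\Lambda\,m_r(u).
\]
\end{Def}

\begin{Rem}\label{closure}
The indicator $\one_t$ of $A_t$ is a 1-stable field, by Lemma~\ref{influence}. Let $f$ be a $\Lambda$-stable field at time $t$, and let $s\le t$. The following are immediate.
\begin{itemize}
\item[(a)] $\E_sf$ is a $\Lambda$-stable field at time $s$.
\item[(b)] If $\varphi:[0,1]\to[0,1]$ is $L$-Lipschitz and $\varphi(0)=0$, then $\varphi(f)$ is an $L\Lambda$-stable field at time $t$.
\item[(c)] If $\chi$ is a $\Lambda'$-stable field at time $s$, then $\chi f$ and $(1-\chi)f$ are $(\Lambda+\Lambda')$-stable fields at time $t$.
\end{itemize}
\end{Rem}

We measure densities in units of $1/\Delta$. Put
\[
M(f)=\frac\Delta{|V|}\sum_v\E f_v,\qquad
\Gamma(f,g)=\frac\Delta{|V|}\sum_{(v,w)}\E f_vg_w,
\]
and abbreviate $M_t=M(\one_t)$ and $\Gamma_t=\Gamma(\one_t,\one_t)$. The \emph{mass} of a random set of vertices is the value of $M$ on its indicator. By transitivity, $\E f_v$ does not depend on $v$ when $f$ is a field, so
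\begin{equation}\label{zero}
\Gamma(\E_0f,\E_0g)=M(f)M(g).
\end{equation}

If $\chi$ is a field at time $s$, then for $t\ge s$ we have the kinetic equation
\begin{equation}\label{kinetic}
\frac{\mathrm d}{\mathrm dt}M(\chi\one_t)=-\sigma M(\chi\one_t)-\Gamma(\chi\one_t,\one_t).
\end{equation}
In particular, $M_t'=-\sigma M_t-\Gamma_t$. Since $\Gamma(\chi\one_t,\one_t)$ is nonincreasing in $t$, we also get
\begin{equation}\label{edges}
\Gamma(\chi\one_t,\one_t)\le\frac{M(\chi\one_r)}{t-r}\qquad(s\le r<t).
\end{equation}
Finally,
\begin{equation}\label{final}
\Delta\,\theta(G)=\int_0^\infty M_t\dd t\quad(\sigma=1),\qquad
\Delta\,\eta(G)=\lim_{t\to\infty}M_t\quad(\sigma=0).
\end{equation}

\section{An entropy inequality}\label{entropy}

Let $\Psi(x,y)=x\log(x/y)-x+y$, with $\Psi(0,y)=y$. This function is nonnegative, convex and homogeneous, hence subadditive. It satisfies
\begin{equation}\label{psi}
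\frac{(x-y)^2}{2\max(x,y)}\le\Psi(x,y)\le\frac{(x-y)^2}y.
\end{equation}
Summing $\Psi$ over the coordinates of two probability vectors gives their Kullback--Leibler divergence. By \eqref{psi}, if $x,y\le1/2$, then the divergence of the Bernoulli law with mean $x$ from that with mean $y$ is at most
\begin{equation}\label{bern}
\min\bigl(3\Psi(x,y),\ 2(x-y)^2/y\bigr).
\end{equation}

\subsection{Direct and indirect information}
Let $F\ge0$ be bounded and $\F_t$-measurable. Put $p_r=\E_rF$ and $p_r^u=\E_rF(\omega+(u,r))$. By the Clark--Ocone formula for Poisson processes, the martingale $p_r$ jumps to $p_r^u$ when $u$ rings, and has drift $-\sum_u(p_r^u-p_r)$ between rings. The chain rule for $x\log x$ therefore gives the standard identity
\begin{equation}\label{production}
\E_s(F\log F)-p_s\log p_s=\E_s\int_s^t\sum_u\Psi(p_r^u,p_r)\dd r;
\end{equation}
see Wu~\cite{Wu}. If $F$ is not bounded away from zero, apply this to $F+\epsilon$ and use monotone convergence.

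For $F=f_v$, we write $p_{v,r}$ and $p_{v,r}^u$. We call a term of \eqref{production} \emph{direct} if $v\in R(u)$. Most of the information about the availability of $v$ will turn out to be direct.

\begin{Def}
The \emph{indirect information} after time $s$ of a field $f$ at time $t$ is
\[
J_s(f)=\frac\Delta{|V|}\sum_v\E\int_s^t\sum_{u:\,v\notin R(u)}\Psi(p^u_{v,r},p_{v,r})\dd r.
\]
\end{Def}

\begin{Lemma}\label{info}
For every field $f$ at time $t\ge s$, we have
\begin{align}
J_s(f)&\le M(f)\log\frac{M_s}{M(f)},\label{crude}\\
J_s(\one_t)&\le\int_s^t\Bigl(\frac{M_t}{M_r}\,\Gamma_r-\Gamma(\E_r\one_t,\one_r)\Bigr)\dd r.\label{fine}
\end{align}
\end{Lemma}

\begin{proof}
Since $f_v\log f_v\le0$, the direct and indirect terms together contribute at most $-\Delta\,\E(p_{v,s}\log p_{v,s})$. Jensen's inequality on the event $v\in A_s$ bounds this by the right hand side of \eqref{crude}.

Now let $f=\one_t$ and $v\in R(u)$. Then $p^u_{v,r}=0$ if $u$ is free at time $r$, and $p^u_{v,r}=p_{v,r}$ otherwise. So the direct terms at time $r$ add up to $p_{v,r}d_r(v)$, and their contribution is
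\[
\int_s^t\bigl(\sigma M_t+\Gamma(\E_r\one_t,\one_r)\bigr)\dd r.
\]
Subtract this from $M_t\log(M_s/M_t)=M_t\int_s^t(\sigma+\Gamma_r/M_r)\dd r$.
\end{proof}

\subsection{Information shared by neighbors}

\begin{Pro}\label{shared}
Let $0\le s\le t\le1$, let $f$ and $g$ be $\Lambda$-stable fields at time $t$, and let $X\ge\max(2,\Lambda,M_s,\Gamma_s)$. Put $\Gamma=\Gamma(f,g)$ and $\bar\Gamma=\Gamma(\E_sf,\E_sg)$. Then
\[
\frac{(\Gamma-\bar\Gamma)^2}{\Gamma+\bar\Gamma+1}\le C\Bigl(X^{15\delta}\bigl(J_s(f)+J_s(g)\bigr)+t\,\Gamma+1\Bigr).
\]
\end{Pro}

Three steps of the proof come from \cite{CHV}: revealing the randomness gradually, comparing the information gained about a pair with that gained about its members, and passing to level sets. Here the randomness is revealed in order of time, stability replaces a bound on the radius of dependence, and the direct terms are split off.

\begin{proof}
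Let $\epsilon=X^{-2}$. Given $\omega$, take independent Bernoulli variables $Y_v$ and $Z_v$ with means $(f_v+\epsilon)/4$ and $(g_v+\epsilon)/4$. These means lie in $[\epsilon/4,1/2]$. For adjacent $v,w\in A_s$, let $\pi_r$ be the law of $(Y_v,Z_w)$ given $\F_r$, with marginals $\pi_r^Y$ and $\pi_r^Z$. Let $I_{vw}$ be the mutual information of $Y_v$ and $Z_w$ under $\pi_s$. We estimate
\[
I=\frac\Delta{|V|}\,\E\sum_{(v,w):\ v,w\in A_s}I_{vw}
\]
from both sides.

The outcome $(1,1)$ alone shows that $I_{vw}\ge\Psi(\pi_s(1,1),\pi_s^Y(1)\pi_s^Z(1))$. By convexity and homogeneity,
\[
I\ge\tfrac1{16}\Psi(\Gamma+\xi,\bar\Gamma+\xi),\qquad\text{where }0\le\xi\le3\epsilon\Gamma_s\le2.
\]
By \eqref{psi}, the left hand side in the proposition is therefore at most $64I$.

For the upper bound, let $\pi_r^u$ be obtained from $\pi_r$ by adding the ring $(u,r)$. Let $c_{vw}$ be the divergence of $\pi_r^u$ from $\pi_r$, and let $a_v$ and $b_w$ be the divergences of their first and second marginals. These depend on $u$ and $r$, and they vanish unless $u$ is free. The law $\pi_t$ is a product. So \eqref{production}, applied to the coordinates of $\pi_t$ and of its marginals, gives
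\[
I_{vw}=\E_s\int_s^t\sum_u(a_v+b_w-c_{vw})\dd r.
\]
Passing to a marginal cannot increase a divergence, so
\begin{equation}\label{min}
a_v+b_w-c_{vw}\le\min(a_v,b_w).
\end{equation}
By \eqref{bern} and subadditivity,
\begin{equation}\label{abound}
a_v\le\Psi(p^u_{v,r},p_{v,r}),\qquad a_v\le(p^u_{v,r}-p_{v,r})^2/(2\epsilon),
\end{equation}
and similarly for $b_w$. We sort the terms with free $u$ into three kinds.

\medskip
\emph{Both $v$ and $w$ lie in $R(u)$.} The extra ring forces $f_v=g_w=0$. So $\pi^u_r$ is the product of two Bernoulli laws with mean $\epsilon/4$, and
\[
a_v+b_w-c_{vw}=\sum_{y,z}\pi_r^u(y,z)\log\frac{\pi_r(y,z)}{\pi_r^Y(y)\pi_r^Z(z)}.
\]
At $(0,0)$, the numerator exceeds the denominator by the conditional covariance of $Y_v$ and $Z_w$, which is at most $\E_r(f_vg_w)/16$, and the denominator is at least $1/4$. The other three outcomes have total weight at most $\epsilon$, and there the fraction is at most $4/\epsilon$. Hence
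\[
a_v+b_w-c_{vw}\le\E_r(f_vg_w)+\epsilon\log(4/\epsilon).
\]
By \eqref{shadow}, these terms contribute at most $(\kappa+2)(t\Gamma+\Gamma_s\epsilon\log(4/\epsilon))\le C(t\Gamma+1)$ to $I$.

\medskip
\emph{Exactly one of them lies in $R(u)$.} In \eqref{min}, use the divergence that belongs to the other vertex. By \eqref{shadow}, each such divergence is used at most $\kappa$ times. By \eqref{abound}, the contribution is at most $\kappa(J_s(f)+J_s(g))$.

\medskip
\emph{Neither lies in $R(u)$.} Fix $u$, $r$ and the past, and write $m=m_r(u)$. Put $z_v=a_v+b_v$ for $v\in A_s\setminus R(u)$, and $z_v=0$ elsewhere. Let $n(y)$ be the number of vertices with $z_v>y$. By \eqref{abound} and stability, $z_v\le x_v^2/(2\epsilon)$ for some numbers $0\le x_v\le2$ with $\sum_vx_v\le2\Lambda m$. Thus
\[
n(y)\le\Lambda m\sqrt{2/(\epsilon y)},\qquad n(y)=0\ \text{ for }y\ge2/\epsilon.
\]
For every $n\ge0$, we have $n^{1+\delta}\le X^{15\delta}n+X^{-5}n^{3/2}$; distinguish between $n\le X^{15}$ and $n>X^{15}$. Applying (S2) to the level sets of $z$, we get
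\begin{align*}
\sum_{(v,w)}\min(z_v,z_w)\le2\kappa\int_0^\infty n(y)^{1+\delta}\dd y
&\le2\kappa X^{15\delta}\sum_vz_v+16\kappa X^{-5}(\Lambda m)^{3/2}/\epsilon\\
&\le2\kappa X^{15\delta}\sum_vz_v+16\kappa X^{-3/2}m^{3/2}.
\end{align*}
The first term contributes at most $2\kappa X^{15\delta}(J_s(f)+J_s(g))$ to $I$. For the second, note that $\sum_um_r(u)^{3/2}\le2\sum_vd_r(v)d_s(v)$ in both models. By \eqref{hazard},
\[
\frac\Delta{|V|}\,\E\int_s^t\sum_um_r(u)^{3/2}\dd r\le2(\sigma M_s+\Gamma_s)\le4X.
\]
So the second term contributes at most $C$.
\end{proof}

\section{The mean-field stage}\label{meanfield}

Put
\[
D(t)=\frac\Delta{1+\Delta t},\qquad\text{so that}\qquad\frac1{D(t)}=t+\frac1\Delta,\qquad D'=-D^2.
\]
This is the mean-field prediction for $M_t$ at small times. A field at time $t$ is \emph{tame} if it is $D(t)^{16}$-stable. Let $\beta=1/64$.

\begin{Th}\label{stage}
There is a constant $D_0=D_0(\kappa)$ such that the following hold at every time $t$ with $D=D(t)\ge D_0$.
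\begin{itemize}
\item[(A)] $|M_t-D|\le D^{2/3}$.
\item[(B)] For all tame fields $f$ and $g$ at time $t$,
\[
|\Gamma(f,g)-M(f)M(g)|\le D^{1/2+\beta}\sqrt{M(f)M(g)}+D^{1+2\beta}.
\]
\item[(C)] For every tame field $f$ at time $t$ with $M(f)\ge D^{-1/16}$,
\[
\Gamma(f,\one_t)\ge(1-D^{-1/16})\,D\,M(f).
\]
\end{itemize}
\end{Th}

The point of (C) is that it applies to fields of mass much smaller than 1, although the final independent set has mass of order $\log\Delta$. This is what prevents a rare set of vertices from surviving abnormally long and taking over. We prove two lemmas before the theorem.

\subsection{Vertices that survive too well}

\begin{Lemma}\label{flat}
For $0<\zeta\le1$, there is a constant $D_1(\zeta)$ with the following property. Let $s<t'$ satisfy $D(t')\ge D_1(\zeta)$ and $D(s)\le D(t')^{16}$, and assume {\rm(C)} at all times in $[s,t']$. Put $p=\E_s\one_{t'}$ and $q=D(t')/D(s)$. Then there is a $D(s)$-stable field $\chi$ at time $s$ such that $\chi_v=1$ whenever $p_v\ge(1+2\zeta)q$, and
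\[
M(\chi\one_{t'})\le D(t')^{-1/16}.
\]
\end{Lemma}

\begin{proof}
Let $\chi=\varphi(p)$, where $\varphi$ is 0 up to $(1+\zeta)q$, is 1 from $(1+2\zeta)q$ on, and is linear in between. This field is $1/(\zeta q)$-stable, and $1/(\zeta q)+1\le D(s)$ if $D_1(\zeta)$ is large. Hence $\chi\one_r$ is tame for $s\le r\le t'$.

The function $y(r)=M(\chi\one_r)$ is nonincreasing, and
\[
y(t')=M(\chi p)\ge(1+\zeta)\,q\,y(s).
\]
Suppose that $y(t')>D(t')^{-1/16}$. Then (C) applies to $\chi\one_r$ throughout $[s,t']$, and \eqref{kinetic} gives $y'\le-(D-D^{15/16})y$ there. Integrating, we obtain
\[
y(t')\le q\exp\bigl(16D(t')^{-1/16}\bigr)\,y(s).
\]
This is a contradiction if $D_1(\zeta)$ is large.
\end{proof}

Outside such an exceptional set, the very precise estimate (B) at an early time can be used for fields at a later time.

\begin{Lemma}\label{transfer}
Let $\tau$ be a time at which $D=D(\tau)$ exceeds a large absolute constant. Define $s$ by $D(s)=\min(\Delta,D^{16})$. If $s>0$, define $t'$ by $D(t')=D^3$, and assume {\rm(A)}, {\rm(B)} and {\rm(C)} up to time $t'$. Then there is a $D^{16}$-stable field $\chi$ at time $s$ with the following properties. For all $D^{16}$-stable fields $f$ and $g$ at a time $t\ge\tau$, the fields $f^\circ=(1-\chi)f$ and $g^\circ=(1-\chi)g$ satisfy
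\begin{gather}
0\le M(f)-M(f^\circ)\le D^{-3/16},\label{t1}\\
0\le\Gamma(f,g)-\Gamma(f^\circ,g^\circ)\le8D^{-3/16}\min(D,1/t),\label{t2}\\
|\Gamma(\E_sf^\circ,\E_sg^\circ)-M(f^\circ)M(g^\circ)|\le1/D.\label{t3}
\end{gather}
Moreover, if $s>0$ and $\chi_v<1$, then $\Prb(v\in A_{t'}\mid\F_s)\le3D^{-13}$.
\end{Lemma}

\begin{proof}
If $s=0$, take $\chi=0$ and use \eqref{zero}. Otherwise, take $\chi$ from Lemma~\ref{flat} with $\zeta=1$; here $q=D^{-13}$. This gives \eqref{t1} and the last assertion.

The difference in \eqref{t2} is at most $2\Gamma(\chi\one_t,\one_t)$. Since $t\ge1/(2D)$ and $t'\le t/2$, the bound follows from \eqref{edges} with $r=t'$.

We have $\E_sf^\circ\le(1-\chi)\E_s\one_{t'}\le3q$. By Remark~\ref{closure}, $\E_sf^\circ/(3q)$ is a $D^{29}$-stable field at time $s$, hence tame. The same holds for $g$. By (A) and (B) at time $s$, the left hand side of \eqref{t3} is at most
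\[
9q^2\cdot3D(s)^{3/2+\beta}=27D^{-7/4}\le1/D.\qedhere
\]
\end{proof}

\subsection{Induction on scales}
We now prove Theorem~\ref{stage}.

\begin{proof}
The constant $D_0$ will be large compared to all constants $C$ below. We may assume that $\Delta\ge D_0$. Let $T$ be the largest time such that $D(T)\ge D_0$ and
\begin{equation}\label{apriori}
D(r)/2\le M_r\le2D(r)\qquad(0\le r\le T).
\end{equation}
It suffices to prove (A), (B) and (C) up to time $T$, because then (A) and continuity force $D(T)=D_0$.

For $j=0,1,\dots$, we prove them for all $t\le T$ with $D(t)\ge\Delta^{3^{-j}}$. Within each step, we first prove (B) for all these times, then (A), and then (C).

Fix such a $t$ and write $D=D(t)$. Take $s$ and $\chi$ from Lemma~\ref{transfer} with $\tau=t$. This is allowed: either $s=0$, as happens for $j=0$, or $t'$ is covered by the previous step. We have $\Gamma_s\le5D(s)^2$, trivially if $s=0$ and by (B) otherwise. So Proposition~\ref{shared} applies to all $2D^{16}$-stable fields at time $t$, with
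\[
X=6D^{32},\qquad X^{15\delta}\le CD^{1/200}.
\]

\medskip
(B) By \eqref{edges}, we have $t\Gamma_t\le2M_{t/2}\le8D$. By \eqref{crude}, every field at time $t$ has $J_s\le CD\log D$. Apply Proposition~\ref{shared} to $f^\circ$ and $g^\circ$. With its notation, we get
\[
(\Gamma-\bar\Gamma)^2\le K(\Gamma+\bar\Gamma+1),\qquad K=CD^{1+1/200}\log D.
\]
Hence $|\Gamma-\bar\Gamma|\le K+\sqrt{K(2\bar\Gamma+1)}$. By \eqref{t3}, we have $\bar\Gamma\le M(f)M(g)+1$. Using \eqref{t1}--\eqref{t3}, we conclude that
\[
|\Gamma(f,g)-M(f)M(g)|\le\sqrt{2KM(f)M(g)}+CK.
\]
This implies (B), because $1/200<2\beta$.

\medskip
(A) For $r\le t$, statement (B) and \eqref{apriori} give
\begin{equation}\label{closing}
|\Gamma_r/M_r^2-1|\le CD(r)^{-1/2+\beta}.
\end{equation}
Now $(1/M_r)'=\sigma/M_r+\Gamma_r/M_r^2$, whereas $(1/D(r))'=1$, and $M_0=D(0)$. Since $t\le1/D$, it follows that $|1/M_t-1/D|\le CD^{-3/2+\beta}$. Thus $|M_t-D|\le CD^{1/2+\beta}\le D^{2/3}$.

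\medskip
(C) We first show that $\one_t$ has little indirect information. For $s\le r\le t$, the field $\E_r\one_t$ is tame, we have $M(\E_r\one_t)=M_t$, and $D(r)^\beta\le D^{1/4}$. So (B) at time $r$ and \eqref{closing} give
\[
\Gamma(\E_r\one_t,\one_r)\ge(1-CD^{-1/4})M_tM_r,\qquad
\Gamma_r\le(1+CD^{-1/4})M_r^2.
\]
By \eqref{fine},
\begin{equation}\label{little}
J_s(\one_t)\le CD^{-1/4}M_t\int_s^tM_r\dd r\le CD^{3/4}\log D.
\end{equation}

Let $f$ be tame, with $\mu=M(f)\ge D^{-1/16}$. Put $\Gamma=\Gamma(f,\one_t)$ and $\bar\Gamma=\Gamma(\E_sf,\E_s\one_t)$. By \eqref{t1}, \eqref{t3} and (A),
\[
\bar\Gamma\ge\Gamma(\E_sf^\circ,\E_s\one_t^\circ)\ge(\mu-D^{-3/16})(M_t-1)-1/D\ge(1-3D^{-1/8})\mu D.
\]
Suppose that $\Gamma<(1-D^{-1/16})\mu D$. The left hand side in Proposition~\ref{shared} increases with $\bar\Gamma$ on $[\Gamma,\infty)$, so it is at least
\[
\frac{(\frac12D^{-1/16}\mu D)^2}{3\mu D}=\frac{\mu D^{7/8}}{12}.
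\]
On the right hand side, $J_s(f)\le C\mu\log D$ by \eqref{crude}, and $t\Gamma\le\mu$. By \eqref{little} and $1\le\mu D^{1/16}$, that side is at most
\[
C\mu D^{13/16+1/200}\log D.
\]
This is a contradiction, since $13/16+1/200<7/8$.
\end{proof}

\begin{Rem}\label{bounded}
By (A), monotonicity and \eqref{edges}, we have $M_t\le C_t$ and $\Gamma_t\le C_t$ for each $t>0$, uniformly in $\Delta$. Together with \eqref{final}, this already gives $\theta(G)=(\log\Delta+O(1))/\Delta$ and $\eta(G)=O(1/\Delta)$. The next section identifies the constants.
\end{Rem}

\section{The last stage}\label{last}

We now let $G$ run through the sequence in Theorem~\ref{main}, and omit the index $n$. Thus $o(1)$ refers to $\Delta\to\infty$.

\subsection{The short cycles disappear}

\begin{Lemma}\label{cycles}
Fix $s_0>0$ and positive integers $m$ and $\ell$. For any choice of times $s\ge s_0$, there are $\F_s$-measurable sets $B\subseteq A_s$ such that $G[B]$ has all degrees at most $m$ and has no cycle of length at most $\ell$, while $A_s\setminus B$ has mass at most $C_{s_0}e^{-ms_0/2}+o(1)$.
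\end{Lemma}

\begin{proof}
Delete the vertices with $d_s(v)>m$. By \eqref{tail} and Remark~\ref{bounded}, their mass is at most $C_{s_0}e^{-ms_0/2}$. It remains to destroy the $k$-cycles, for a fixed $k\ge3$, by deleting mass $o(1)$.

Let $\zeta=1/(6k)$. Define $r_j$ by $D(r_j)=\Delta(1+\zeta)^{-j}$, so that $r_{j+1}-r_j=\zeta/D(r_j)$. Let $j_*$ be the largest $j$ with $D(r_j)\ge\Delta^\zeta$. For large $\Delta$, we have $r_{j_*+1}\le s_0$. Call $v$ \emph{poor at $r_j$} if $v\in A_{r_j}$ and $d_{r_j}(v)<(1-\zeta)D(r_j)$. For such a vertex,
\[
\Prb(v\in A_{r_{j+1}}\mid\F_{r_j})\ge e^{-\zeta(1-\zeta)}\ge\frac{1+\zeta^2/2}{1+\zeta}.
\]
Apply Lemma~\ref{flat} on $[r_j,r_{j+1}]$, with parameter $\zeta^2/4$. It shows that, for $j\le j_*$, the vertices of $A_s$ that were poor at $r_j$ have mass at most $2\Delta^{-\zeta/16}$. As $j_*=O(\log\Delta)$, we may delete all of these, for $1\le j\le j_*$.

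Let $S$ be the vertex set of a $k$-cycle of $G$. Suppose that $S\subseteq A_{r_{j_*}}$ and that no vertex of $S$ was poor at any of $r_1,\dots,r_{j_*}$. By \eqref{shadow} and the monotonicity of degrees,
\[
\lambda_r(S)\ge k(1-\zeta)D(r_j)-k^2(\kappa+2)\qquad(r_{j-1}\le r\le r_j,\ 1\le j\le j_*).
\]
Since $j_*\ge(1-\zeta)(\log\Delta)/\zeta-1$, this gives
\[
\int_0^{r_{j_*}}\lambda_r(S)\dd r\ge kj_*\zeta\,\frac{1-\zeta}{1+\zeta}-O(1)\ge\Bigl(k-\frac12\Bigr)\log\Delta-O(1).
\]
By \eqref{mart}, our supposition has probability $O(\Delta^{1/2-k})$. By (S1), each vertex lies on at most $\kappa\Delta^{k-2}$ cycles of length $k$. So the vertices on the remaining $k$-cycles have mass $O(\Delta^{-1/2})$, and we delete them too.
\end{proof}

\subsection{Closing the kinetic equation}

\begin{Pro}\label{closed}
For every fixed $t>0$, we have $\Gamma_t-e^{-(1-\sigma)t}M_t^2\to0$.
\end{Pro}

\begin{proof}
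Fix a large number $D>\max(D_0,1/t)$, and define $\tau$ by $D(\tau)=D$. Take $s$, $t'$ and $\chi$ from Lemma~\ref{transfer}. For large $\Delta$, we have $s\ge s_0:=D^{-16}/2$. Put
\[
p_v(r)=\Prb(v\in A_r\mid\F_s),\qquad p_{vw}=\Prb(v,w\in A_t\mid\F_s),\qquad\gamma=e^{(1-\sigma)(t-s)}.
\]
We claim that for the edges $vw$ of $G[A_s]$,
\begin{equation}\label{tree}
|\gamma p_{vw}-p_v(t)p_w(t)|\le\gamma p_{vw}\,e^t\int_s^t\bigl(p_v(r)+p_w(r)\bigr)\dd r+\epsilon_{vw},
\end{equation}
with errors $\epsilon_{vw}\ge0$ such that $\frac\Delta{|V|}\E\sum_{(v,w)}\epsilon_{vw}\to0$.

Suppose first that the graph at time $s$ is a tree. Run the process also on the two components obtained by deleting the edge $vw$, and let $\tilde p_v(r)$ and $\tilde p_w(r)$ be the probabilities of availability there. The two runs agree until a particle containing $v$ or $w$ is accepted whose shadow contains both. Consequently,
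\[
\gamma p_{vw}=\tilde p_v(t)\tilde p_w(t),\qquad p_v(t)=\tilde p_v(t)\,y_w,\qquad p_w(t)=\tilde p_w(t)\,y_v.
\]
Here $1-y_w$ is the probability that the particle $w$ (if $\sigma=1$) or $vw$ (if $\sigma=0$) rings during $(s,t]$ at a moment when $w$ is available in its own component; $y_v$ is defined symmetrically. Thus $0\le1-y_w\le\int_s^t\tilde p_w(r)\dd r$. Also, $\tilde p_w(r)\le e^tp_w(r)$, since $y_v\ge e^{-t}$ and the same factorization holds at time $r$. This proves \eqref{tree} with $\epsilon_{vw}=0$.

Next, suppose that the graph at time $s$ has degrees at most $m$ and no cycle of length at most $2\ell+3$. The ball of radius $\ell$ around $vw$ is a tree. The histories of $v$ and $w$ are the same as in the run on this ball, unless there is a chain of $\ell$ distinct particles with decreasing first rings, in which the first has $v$ or $w$ in its shadow and each conflicts with the next. This has probability at most $2(2m+1)^\ell/\ell!$. So \eqref{tree} holds with $\epsilon_{vw}\le C_t(2m+1)^\ell/\ell!$.

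In general, take $B$ from Lemma~\ref{cycles}, with $2\ell+3$ in place of $\ell$. Compare the runs started at time $s$ from $A_s$ and from $B$. By Lemma~\ref{influence}, the quantities in \eqref{tree} change by a total of at most $C_tm|A_s\setminus B|$ over the edges of $G[B]$. Each other edge of $G[A_s]$ has an error of at most $C_t$, and the number of these edges is at most
\[
m|A_s\setminus B|+\sum_vd_s(v)1_{\{d_s(v)>m\}}.
\]
By Lemma~\ref{cycles}, \eqref{tail} and Remark~\ref{bounded}, the normalized sum of all errors is therefore at most
\[
C_tC_{s_0}\bigl((2m+1)^\ell/\ell!+me^{-ms_0/2}\bigr)+o(1).
\]
Letting $\ell\to\infty$ and then $m\to\infty$ proves the claim.

If $\chi_v<1$, then $\int_s^tp_v(r)\dd r\le t'+3tD^{-13}\le C_tD^{-3}$. Multiply \eqref{tree} by $(1-\chi_v)(1-\chi_w)$ and sum, to get
\[
\bigl|\gamma\,\Gamma(\one_t^\circ,\one_t^\circ)-\Gamma(\E_s\one_t^\circ,\E_s\one_t^\circ)\bigr|\le C_tD^{-3}+o(1).
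\]
By \eqref{t1}--\eqref{t3}, it follows that $|\gamma\Gamma_t-M_t^2|\le C_tD^{-3/16}+o(1)$. Since $s\le D^{-16}$ and $D$ is arbitrarily large, the proposition follows.
\end{proof}

We can now prove Theorem~\ref{main}.

\begin{proof}
By Remark~\ref{bounded}, the functions $M_t$ are uniformly bounded and uniformly Lipschitz on compact subintervals of $(0,\infty)$. By Proposition~\ref{closed} and bounded convergence, every subsequential limit $y$ satisfies
\[
y'=-\sigma y-e^{-(1-\sigma)t}y^2.
\]
By (A), we have $y(t)\to\infty$ as $t\to0$. This determines $y$. Hence, for every $t>0$,
\begin{equation}\label{limit}
M_t\to\frac1{e^t-1}\quad(\sigma=1),\qquad M_t\to\frac1{1-e^{-t}}\quad(\sigma=0).
\end{equation}

\medskip
(a) Let $\sigma=1$, and fix a small $\tau>0$. By (A),
\[
\Bigl|\int_0^\tau M_t\dd t-\log(1+\Delta\tau)\Bigr|\le\int_0^\tau t^{-2/3}\dd t=3\tau^{1/3}.
\]
For $t\ge\tau$, we have $M_t\le e^{-(t-\tau)}M_\tau$. By \eqref{limit} and dominated convergence, $\int_\tau^\infty M_t\dd t\to-\log(1-e^{-\tau})$. So \eqref{final} gives
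\[
\limsup|\Delta\,\theta(G)-\log\Delta|\le3\tau^{1/3}+\log\frac\tau{1-e^{-\tau}}.
\]
The right hand side tends to 0 with $\tau$.

\medskip
(b) Let $\sigma=0$. A free edge stops being free at rate at least 1, so $\Gamma_r\le e^{-(r-t)}\Gamma_t$ for $r\ge t$. By \eqref{kinetic} and \eqref{final},
\[
0\le M_t-\Delta\,\eta(G)=\int_t^\infty\Gamma_r\dd r\le\Gamma_t.
\]
For fixed $t$, we have $M_t\to1/(1-e^{-t})$ and $\Gamma_t\to e^{-t}/(1-e^{-t})^2$. Letting $t\to\infty$ yields $\Delta\,\eta(G)\to1$.
\end{proof}

\section{Fewer assumptions?}

The essential use of transitivity was in \eqref{zero}, where it rules out a deterministic imbalance between different vertices. In a graph that is merely regular, such an imbalance may be created by the short cycles and then amplified. Also, we made no effort to optimize the exponent in (S2).

\begin{Prob}
\begin{itemize}
\item[(a)] Does Theorem~\ref{main} hold for all $\kappa$-sparse regular graphs of growing degree?
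\item[(b)] What is the supremum of the exponents $\delta$ for which Theorem~\ref{main} holds?
\end{itemize}
\end{Prob}

\end{document}
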